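\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\F{{\mathbb{F}}}
\def\E{{\mathbb{E}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\onecolumn

\title{MDS Self-Dual Codes from the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Xing proved that a $q$-ary MDS self-dual code of even length $n$ exists if $q\equiv1\bmod4$ and $q\ge4^n n^2$, and also for three families of lengths when $q$ is a square. We give a short, self-contained proof of their theorem. The character sum estimate behind the first case is replaced by one application of the pigeonhole principle, which also lowers the threshold to $n2^{n-2}$. Each of the other cases follows by differentiating a polynomial. As a supplement, not needed for this proof, we show by an elementary averaging argument that $q\ge100n$ is enough when $q\equiv1\bmod4$.
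\end{abstract}

\begin{IEEEkeywords}
Self-dual codes, MDS codes, generalized Reed-Solomon codes, pigeonhole principle.
\end{IEEEkeywords}

\section{Introduction}
A linear $[n,k,d]$-code is MDS if it attains the Singleton bound $d\le n-k+1$, and it is self-dual if it equals its dual under the Euclidean inner product. Codes of the first kind correct as many errors as their rate permits, and codes of the second kind arise in secret sharing and combinatorics. A code with both properties has parameters $[n,n/2,n/2+1]$, so the basic question is which even lengths $n$ occur over $\F_q$. For even $q$, every even $n\le q$ occurs \cite{GG08}. In this paper $q$ is always odd.

\subsection{Known results}
Jin and Xing \cite{JX17} reduced the construction of self-dual generalized Reed-Solomon (GRS) codes to a condition on the set of evaluation points, and deduced Theorem \ref{thm:main} below. For square $q$, their results were extended by Yan \cite{Y19}, and Zhang and Feng \cite{ZF20} streamlined such constructions by means of derivatives.

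For a prescribed length over a large field, Jin and Xing construct $n$ points whose differences are all squares, that is, a clique of the Paley graph. Li and Zhou \cite{LZ25} and Sikora \cite{S26} instead count all suitable evaluation sets, and reach polynomial thresholds. All three arguments rest on Weil's bound for character sums; see Table \ref{tab:1}.

\begin{table}[h]
\caption{Conditions giving a $q$-ary MDS self-dual code of prescribed even length $n$, for $q\equiv1\bmod4$}
\label{tab:1}
\begin{center}
\begin{tabular}{||c|c|c||}\hline
Condition & Tools & Reference\\ \hline
$q\ge4^n n^2$ & Weil's bound & \cite{JX17}\\ \hline
$n\to\infty$, $n=o(q^{1/4})$ & Weil's bound, Fourier expansion, saddle point estimate & \cite{LZ25}\\ \hline
$q\ge16n^2$ & Weil's bound, Fourier expansion, Krawtchouk estimate & \cite{S26}\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Our results}
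Our purpose is a simpler proof of the following theorem.

\begin{thm}[Main Theorem, \cite{JX17}]\label{thm:main}
For an odd prime power $q$ and an even integer $n\ge2$, each of the following conditions guarantees a $q$-ary MDS self-dual code of length $n$:
\begin{itemize}
\item[{\rm(i)}] $q\equiv1\bmod4$ and $q\ge4^n n^2$ {\rm(see Theorem \ref{thm:large})};
\item[{\rm(ii)}] $q=r^2$ and $n\le r$ {\rm(see Theorem \ref{thm:square}(i))};
\item[{\rm(iii)}] $q=r^2$ and $n-1$ divides $q-1$ {\rm(see Theorem \ref{thm:square}(ii))};
\item[{\rm(iv)}] $q=r^2$, $r\equiv3\bmod4$ and $n=2tr$ with $1\le t\le(r-1)/2$ {\rm(see Theorem \ref{thm:square}(iii))}.
\end{itemize}
\end{thm}

\begin{rmk}{\rm
The new part of the proof is the argument for (i), which needs only $q\ge n2^{n-2}$. The criterion in Lemma \ref{lem:crit} is due to Jin and Xing. For (ii)--(iv) we follow the derivative method of \cite{ZF20}, including its use of the trace. That method does not need $r\equiv3\bmod4$ in (iv), a condition already removed in \cite{Y19}. We prove all of these steps in full.

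Separately, Theorem \ref{thm:linear} lowers the threshold in (i) to $100n$. We know of no earlier linear threshold valid for all $q\equiv1\bmod4$. Unlike \cite{LZ25,S26}, we do not treat $q\equiv3\bmod4$ or obtain asymptotic counts.
}\end{rmk}

\subsection*{Our techniques}
We need an $n$-set $S$ on which the products $\prod_{b\in S\setminus\{a\}}(a-b)$ all have the same quadratic character. We build it two points at a time. Call two points $x,y\notin S$ twins if $x-a$ and $y-a$ have the same character for every $a\in S$. Adding twins to $S$ multiplies each old product by a square, so only the character of $x-y$ has to be right. The pigeonhole principle supplies $n$ mutual twins. Either some pair of them extends $S$, or all their differences have the same character, in which case these $n$ points solve the problem by themselves.

Sorting points by their neighbourhoods is familiar from Ramsey theory. Indeed, the Erd\H{o}s--Szekeres bound \cite{ES35} is a well-known source of Paley cliques, and it too could replace Weil's bound in \cite{JX17}, with a threshold of about $4^n$. Our argument does not need to find a clique.

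\subsection*{Organization of the paper}
Section II gives the criterion for self-duality. Sections \ref{sec:large} and \ref{sec:square} complete the proof of Theorem \ref{thm:main}. Section \ref{sec:linear} contains the supplement.

\section{Preliminaries}
Let $\chi:\F_q^*\to\{1,-1\}$ be the quadratic character, so that $\chi(c)=1$ exactly when $c$ is a square. For $S\subseteq\F_q$ and $a\in S$, put
\[
P_S(X)=\prod_{b\in S}(X-b),\qquad
\Delta_S(a)=P_S'(a)=\prod_{b\in S\setminus\{a\}}(a-b)\neq0 .
\]
We call $S$ \emph{good} if $\chi(\Delta_S(a))$ is the same for all $a\in S$.

\begin{lem}[\cite{JX17}]\label{lem:crit}
If $\F_q$ has a good subset $S$ of even size $n\ge2$, then there is a $q$-ary MDS self-dual code of length $n$.
\end{lem}
\begin{IEEEproof}
Since $S$ is good, there are $\lambda\in\F_q^*$ and $v_a\in\F_q^*$ with $v_a^2=\lambda/\Delta_S(a)$ for all $a\in S$. Consider the GRS code
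\[
C=\{(v_af(a))_{a\in S}:\ f\in\F_q[X],\ \deg f<n/2\}.
\]
A nonzero $f$ has fewer than $n/2$ roots, so $C$ is an $[n,n/2,n/2+1]$-MDS code. If $\deg f,\deg g<n/2$, then $\deg(fg)\le n-2$, and Lagrange interpolation gives
\[
f(X)g(X)=\sum_{a\in S}\frac{f(a)g(a)}{\Delta_S(a)}\cdot\frac{P_S(X)}{X-a}.
\]
Comparing coefficients of $X^{n-1}$ and multiplying by $\lambda$, we get $\sum_{a\in S}v_a^2f(a)g(a)=0$. Thus $C\subseteq C^\perp$, and equality holds because $\dim C=n/2$.
\end{IEEEproof}

\section{MDS self-dual codes}
By Lemma \ref{lem:crit}, it is enough in each case to find a good $n$-set.

\subsection{MDS self-dual codes over large fields}\label{sec:large}

\begin{thm}\label{thm:large}
Let $n\ge2$ be even. If $q\equiv1\bmod4$ and $q\ge n2^{n-2}$, then there is a $q$-ary MDS self-dual code of length $n$.
\end{thm}
\begin{IEEEproof}
As $-1$ is a square, $\chi(x-y)=\chi(y-x)$ for $x\ne y$. Suppose that no $n$-set is good. The empty set is good, so for some even $m\le n-2$ there is a good $m$-set $S$ but no good $(m+2)$-set. Let $\varepsilon$ be the common value of $\chi(\Delta_S(a))$, with $\varepsilon=1$ if $S$ is empty.

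Sort the points $x\notin S$ into at most $2^m$ classes according to the vector $(\chi(x-a))_{a\in S}$. Since $q-m\ge n2^m-m>(n-1)2^m$, some class contains an $n$-set $T$. In particular, $\delta=\chi(P_S(x))$ is the same for all $x\in T$. For distinct $x,y\in T$, the set $S'=S\cup\{x,y\}$ satisfies
\begin{align*}
\chi(\Delta_{S'}(a))&=\varepsilon\,\chi(a-x)\chi(a-y)=\varepsilon\qquad(a\in S),\\
\chi(\Delta_{S'}(x))&=\chi(\Delta_{S'}(y))=\delta\,\chi(x-y).
\end{align*}
As $S'$ is not good, $\chi(x-y)=-\varepsilon\delta$. This holds for all distinct $x,y\in T$, so $\chi(\Delta_T(x))=(-\varepsilon\delta)^{n-1}$ for every $x\in T$. Hence $T$ is a good $n$-set, a contradiction.
\end{IEEEproof}

\subsection{MDS self-dual codes over fields of square order}\label{sec:square}

\begin{thm}\label{thm:square}
Let $q=r^2$ and let $n\ge2$ be even. There is a $q$-ary MDS self-dual code of length $n$ in each of the following cases:
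\begin{itemize}
\item[{\rm(i)}] $n\le r$;
\item[{\rm(ii)}] $n-1$ divides $q-1$;
\item[{\rm(iii)}] $n=2tr$ with $1\le t\le(r-1)/2$.
\end{itemize}
\end{thm}
\begin{IEEEproof}
Every $c\in\F_r^*$ is a square in $\F_q$, because $c^{(q-1)/2}=(c^{r-1})^{(r+1)/2}=1$. So $S$ is good whenever $P_S'(a)\in\F_r$ for all $a\in S$.

(i) Take any $n$-subset $S$ of $\F_r$.

(ii) Let $S$ consist of $0$ and the $(n-1)$th roots of unity. Then $P_S=X^n-X$, and $P_S'$ takes only the values $-1$ and $n-1$ on $S$.

(iii) The trace $a\mapsto a^r+a$ maps $\F_q$ onto $\F_r$, and each fibre has $r$ elements. Let $S$ be the preimage of a $2t$-subset $M$ of $\F_r$. Then $|S|=n$ and $P_S(X)=P_M(X^r+X)$. Since $X^r+X$ has derivative $1$, we get $P_S'(a)=P_M'(a^r+a)\in\F_r$.
\end{IEEEproof}

As $n2^{n-2}\le4^nn^2$, Theorems \ref{thm:large} and \ref{thm:square} prove all of Theorem \ref{thm:main}.

\subsection{Supplement: MDS self-dual codes of length linear in $q$}\label{sec:linear}
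Nothing above depends on this subsection. We use the Fourier expansion of Li and Zhou \cite{LZ25}, together with Sikora's idea of averaging over the larger side of a partition \cite{S26}. Those papers bound the terms of the expansion in absolute value, using Weil's bound. We observe that existence needs only a lower bound, and that a lower bound holds for arbitrary signs.

\begin{lem}\label{lem:sign}
Let $m\ge2$ be even, let $N\ge100m$, and let $s_1,\dots,s_N\in\{1,-1\}$. Denote by $p_k$ the average of $\prod_{i\in U}s_i$ over all $k$-subsets $U$ of $\{1,\dots,N\}$. Then $p_m\ge-4^{-m}$.
\end{lem}
\begin{IEEEproof}
Changing all the signs does not affect $p_m$, so we may assume that $d=\sum_is_i\ge0$. We have $p_0=1$ and $p_1=d/N$. Multiplying a product over a $k$-set by $\sum_is_i$ gives $N-k$ products over $(k+1)$-sets and $k$ products over $(k-1)$-sets. Averaging, we obtain the usual recurrence for Krawtchouk polynomials,
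\[
(N-k)p_{k+1}=dp_k-kp_{k-1}\qquad(1\le k<m).
\]
Note that $k\le N/100$ in this range.

If $d\ge N/5$, then $p_k\ge p_{k-1}/10>0$ for $1\le k\le m$. This is clear for $k=1$, and the induction step is
\[
(N-k)p_{k+1}\ge(d-10k)p_k\ge Np_k/10 .
\]
If $d<N/5$, then $|p_k|\le4^{-k}$ for $0\le k\le m$. This is clear for $k=0,1$, and the induction step is
\[
(N-k)|p_{k+1}|\le(d+4k)4^{-k}\le0.24N\cdot4^{-k}\le(N-k)4^{-k-1}.
\]
In both cases $p_m\ge-4^{-m}$.
\end{IEEEproof}

\begin{thm}\label{thm:linear}
Let $n\ge2$ be even. If $q\equiv1\bmod4$ and $q\ge100n$, then there is a $q$-ary MDS self-dual code of length $n$.
\end{thm}
\begin{IEEEproof}
Choose a uniformly random tuple $(a_1,\dots,a_n)$ of distinct elements of $\F_q$, and let $S=\{a_1,\dots,a_n\}$. Put $\tau_i=\chi(\Delta_S(a_i))$, and $\tau_I=\prod_{i\in I}\tau_i$ for $I\subseteq\{1,\dots,n\}$. The quantity
\[
Z=\frac12\Big(\prod_{i=1}^n(1+\tau_i)+\prod_{i=1}^n(1-\tau_i)\Big)=\sum_{|I|\ {\rm even}}\tau_I
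\]
vanishes unless $S$ is good, so it suffices to show that $\E Z>0$. Each pair inside $I$ contributes $\chi(a_i-a_j)\chi(a_j-a_i)=1$ to $\tau_I$. Therefore
\[
\tau_I=\prod_{i\in I}\prod_{j\notin I}\chi(a_i-a_j)=\tau_{I^c},
\]
where $I^c$ is the complement of $I$.

Let $m=|I|$ be even with $m\ge n/2$, and condition on the points $a_j$ with $j\notin I$. Then $\{a_i:i\in I\}$ is a uniformly random $m$-subset of the remaining $N=q-n+m\ge100m$ points, and $\tau_I$ is the product over this subset of the fixed signs $s_x=\prod_{j\notin I}\chi(x-a_j)$. Lemma \ref{lem:sign} gives $\E\tau_I\ge-4^{-m}\ge-2^{-n}$. Since $n$ is even and $\tau_I=\tau_{I^c}$, the bound $\E\tau_I\ge-2^{-n}$ holds for all $2^{n-1}$ sets $I$ of even size. Finally $\tau_\emptyset=1$, so $\E Z\ge1-2^{n-1}\cdot2^{-n}>0$.
\end{IEEEproof}

\begin{rmk}{\rm
The proofs of Theorems \ref{thm:large} and \ref{thm:linear} find their good sets using only the symmetry of $\chi(x-y)$, so they apply to any graph in place of the Paley graph. Thus, for even $n$, every graph with at least $\min\{n2^{n-2},100n\}$ vertices has an induced subgraph on exactly $n$ vertices in which all degrees have the same parity.
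}\end{rmk}

\end{document}
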